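\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arccot}{arccot}

\title[Odd period polynomials of derivatives of $L$-functions]
{A chain of Hermite--Biehler polynomials and its application to odd period polynomials of derivatives of $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F67, 30C15, 11F11}

\begin{document}

\begin{abstract}
The critical values of the $m$-th derivative of the completed $L$-function of a Hecke cusp form of level one generate a period polynomial. Diamantis and Rolen conjectured that all roots of its odd part lie on the unit circle, apart from $0$ and at most four real roots $\pm a$, $\pm 1/a$. The case $m=0$ is a theorem of Conrey, Farmer and Imamo\u{g}lu. In this paper, we prove the conjecture for every weight and every $m$, without assuming the Riemann hypothesis. We also show that the four real roots disappear at an order of differentiation asymptotic to $k\log k$, where $k$ is the weight.
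\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $f(\tau)=\sum_{n\ge1}a_ne^{2\pi in\tau}$, $a_1=1$, be a cuspidal Hecke eigenform of weight $k$ for ${\rm SL}_2(\mathbb Z)$. Put $w=2N=k-2$, so that $w=10$ or $w\ge14$. The completed $L$-function
\[
\Lambda(s)=\int_0^\infty f(iy)y^{s-1}\,dy
\]
is entire of order one and satisfies $\Lambda(s)=(-1)^{N+1}\Lambda(k-s)$. For an integer $m\ge0$, we call
\begin{equation}\label{defQ}
Q_m(z):=\sum_{n=0}^{w}\binom wn i^{1-n}\Lambda^{(m)}(n+1)\,z^{w-n}
\end{equation}
the {\bf $m$-th period polynomial} of $f$. Its {\bf odd part} $Q_m^-(z)$ is the sum of the terms with $n$ odd. We write $T$ for the unit circle. Roots and zeros are always counted with multiplicity.

Diamantis and Rolen \cite{DR1,DR2} interpreted these polynomials in terms of Eichler cohomology. On the basis of numerical experiments, they conjectured that, for every $m\ge0$,
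\begin{enumerate}
\item[(C1)] all roots of $Q_m$ lie on $T$;
\item[(C2)] all roots of $Q_m^-$ lie on $T$, except for $0$ and possibly $\pm a$, $\pm1/a$ for some real $a$.
\end{enumerate}

For $m=0$, assertion (C2) is due to Conrey--Farmer--Imamo\u{g}lu \cite{CFI}, with $a=2$. Assertion (C1) for $m=0$ is due to El-Guindy--Raji \cite{ER}, and was extended to newforms by Jin--Ma--Ono--Soundararajan \cite{JMOS}. For $m\ge1$, Im--Kim \cite{IK} proved (C1) with finitely many possible exceptions for each $m$. The author also recalls, but has not been able to consult, a 2026 preprint of S.~Jin in which (C1) and interlacing properties are deduced for all $m$ from the fact that the zeros of $\Lambda$ lie in the critical strip. We obtain (C1) from the same fact, and claim no novelty for it.

As for (C2) with $m\ge1$, Diamantis and Rolen treated an Eisenstein analogue for $m=1$ and $4\mid k$. For cusp forms, we know only of their numerical evidence. Our main result settles this part of the conjecture.

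\begin{theorem}\label{thm1}
Let $f$ be a cuspidal Hecke eigenform of any weight for ${\rm SL}_2(\mathbb Z)$, and let $m\ge1$. Then $z=0$ is a simple root of $Q_m^-$. Either all other roots lie on $T$, or there is a real number $a>1$ such that the other roots off $T$ are exactly the simple roots $\pm a$, $\pm1/a$.
\end{theorem}

Both alternatives occur for every $f$.

\begin{theorem}\label{thm2}
For each $f$ there is an even integer $m_f\ge4$ with the following properties.
\begin{enumerate}
\item If $m$ is even and $2\le m<m_f$, then the four real roots of Theorem \ref{thm1} are present.
\item If $m>m_f$, then all nonzero roots of $Q_m^-$ lie on $T$.
\item We have $m_f\sim k\log k$ as $k\to\infty$, uniformly in $f$.
\end{enumerate}
\end{theorem}

These results rest on a general statement about self-reciprocal polynomials. Let $\cP$ be the set of real polynomials which are even or odd, have positive leading coefficient, and have all their zeros in the strip $|\Re s|\le1/2$. Let $\cS$ be the set of nonzero locally uniform limits of elements of $\cP$. For $F\in\cS$, put
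\begin{equation}\label{defU}
U_F(x):=\sum_{n=0}^{2N}\binom{2N}{n}F(n-N)\,x^n .
\end{equation}
We denote by $\nu(F)$ the number of roots of $U_F$ in the open first quadrant. Among $F(s)$ and $sF(s)$, we denote by $F^\flat$ the one satisfying $F^\flat(-s)=(-1)^{N+1}F^\flat(s)$. Finally, we put $d:=\lfloor (N-1)/2\rfloor$.

\begin{theorem}\label{thm3}
Let $N\ge5$ and $F\in\cS$. Then
\begin{enumerate}
\item all roots of $U_F$ lie on $T$;
\item the odd part of $U_F$ has at most $4(d-\nu(F^\flat))$ nonzero roots off $T$.
\end{enumerate}
\end{theorem}

The proof shares its Hermite--Biehler viewpoint with Suzuki \cite{Su}. There a self-reciprocal polynomial is regarded as the real part of an exponential polynomial of the Hermite--Biehler class. That function is joined to a constant by a finite chain of elementary steps, and the position of the roots is read off from one sign for each step. Suzuki's chain is a canonical system with a locally constant Hamiltonian, and its steps lower the degree. We use a chain of fixed degree, whose steps are indexed by the zeros of $F$, because such steps commute with taking the odd part. The tools for counting zeros along the chain are classical \cite{Ka,Po,RS}.

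Section \ref{s2} outlines the argument, and Section \ref{s3} collects the lemmas on counting zeros. Theorem \ref{thm3} is proved in Section \ref{s4}. Section \ref{s5} determines the sign pattern of a sequence of integrals. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{s6}.

\section{Outline of the proof of Theorem \ref{thm1}}\label{s2}

\subsection{Reduction to Theorem \ref{thm3}.}
Put $\xi(s):=\Lambda(k/2+s)$. By the Euler product, the functional equation and Deligne's bound \cite{De}
\begin{equation}\label{deligne}
|a_n|\le\sigma_0(n)n^{(w+1)/2}\le2n^{N+1},
\end{equation}
the zeros of $\xi$ lie in $|\Re s|\le1/2$. Hadamard's factorization in the variable $s^2$ gives $\xi\in\cS$. The Gauss--Lucas theorem then gives $\xi^{(m)}\in\cS$ for all $m$. Moreover,
\begin{equation}\label{QU}
Q_m(z)=iz^wU_F(1/(iz)),\qquad F=\xi^{(m)} .
\end{equation}
Here $F^\flat=F$ for even $m$, and $F^\flat=sF$ for odd $m$. In view of Theorem \ref{thm3}, the task is to prove $\nu(F^\flat)\ge d-1$.

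\subsection{Descent on the order of the derivative.}
For even $m\ge2$, put $\nu_m:=\nu(\xi^{(m)})$ and
\begin{equation}\label{defI}
I_m:=\int_1^\infty f(iy)(\log y)^m\,\Im\bigl((y+i)^w\bigr)\,dy .
\end{equation}
The Hermite--Biehler property reduces odd $m$ to even $m$, and it gives $\nu_m\ge\nu_{m+2}-1$ (Proposition \ref{HB}). We have $\nu_m\ge d$ for large $m$, and the parity of $\nu_m$ is determined by the sign of $I_m$. Therefore it suffices to show that $I_2,I_4,\dots$ changes sign only once (Propositions \ref{small} and \ref{large}).

\section{Preliminaries}\label{s3}

\subsection{Trigonometric polynomials.}
Fix $N\ge5$ and write $D=d/d\theta$. For a real even function $F$, define
\[
A_F(\theta):=\sum_{j=-N}^N\binom{2N}{N+j}F(j)\cos j\theta=:p_F(\cos\theta).
\]
For a real odd function $F$, define
\[
A_F(\theta):=\sum_{j=-N}^N\binom{2N}{N+j}F(j)\sin j\theta=:\sin\theta\;p_F(\cos\theta).
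\]
Then $U_F(e^{i\theta})$ equals $e^{iN\theta}A_F(\theta)$ or $ie^{iN\theta}A_F(\theta)$, respectively. If $F(N)>0$, the polynomial $p_F$ has degree $N$ or $N-1$, respectively, and positive leading coefficient, and
\begin{equation}\label{trace}
\text{the sum of the zeros of }p_F\text{ is }-NF(N-1)/F(N).
\end{equation}
For $e\in\{0,1\}$, let $O_F^e$ be the part of the sum $A_F$ in which $j\equiv e\pmod 2$.

Each element of $\cP$ is a positive constant times a product of factors
\begin{equation}\label{factors}
s,\qquad s^2-\lambda\quad(\lambda\le1/4),\qquad R_\rho(s^2):=(s^2-\rho^2)(s^2-\bar\rho^2),
\end{equation}
where $\rho=\delta+i\gamma$ with $0<\delta\le1/2$ and $\gamma>0$, and where $s$ occurs at most once. Multiplication of $F$ by these factors acts on $A_F$ and on $O^e_F$ as
\begin{equation}\label{ops}
\pm D,\qquad -D^2-\lambda,\qquad \bigl((D+\gamma)^2+\delta^2\bigr)\bigl((D-\gamma)^2+\delta^2\bigr),
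\end{equation}
respectively.

\begin{lemma}\label{pos}
Every $F\in\cS$ is positive on $(1/2,\infty)$. If $G\in\cS$ is even and $y=O_G^e$, then $y(0)>0$ and $-y''(0)>y(0)/2$.
\end{lemma}
\begin{proof}
The first assertion follows from Hurwitz's theorem. It implies the second if $e=1$ or $G(0)=0$. If $|\Re\rho|\le1/2$ and $j\ge1$, then $|j^2-\rho^2|\ge|\rho^2|$. Hence $G(j)\ge|G(0)|$ for $j\ne0$. It remains to note that
\[
\sum_{j\ne0\text{ even}}\binom{2N}{N+j}=2^{2N-1}-\binom{2N}N>\binom{2N}N\qquad(N\ge5).\qedhere
\]
\end{proof}

\subsection{Counting zeros.}
The first lemma is a form of the Budan--Fourier theorem.

\begin{lemma}\label{BF}
Let $y_0,h_1,\dots,h_n$ be real analytic on $[a,b]$, and put $y_j=(D-h_j)y_{j-1}$. Suppose that no $y_j$ vanishes at $a$ or $b$. Let $V(\theta)$ be the number of sign changes of $y_0(\theta),\dots,y_n(\theta)$. If $y_0$ has $l$ zeros in $(a,b)$, then $y_n$ has at least $l+V(b)-V(a)$ zeros there.
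\end{lemma}
\begin{proof}
It suffices to treat $n=1$. After multiplying by $\exp(-\int h_1)$, we may assume $h_1=0$. If $l\ge1$, Rolle's theorem gives $l-1$ zeros of $y_0'$. There is a further zero on the left if $y_0y_0'>0$ at $a$, and a further zero on the right if $y_0y_0'<0$ at $b$. If $l=0$ and $V(b)>V(a)$, then $y_0'$ changes sign.
\end{proof}

On an interval where $\cos\delta(\theta_0-\theta)>0$, we have the P\'olya factorization
\begin{equation}\label{polya}
(D-\gamma)^2+\delta^2=(D-\gamma+h)(D-\gamma-h),\qquad h(\theta)=\delta\tan\delta(\theta_0-\theta).
\end{equation}
For a nonzero real trigonometric polynomial $y$, let $Z(y)$ be the number of its zeros in $[0,2\pi)$. This number is even.

\begin{lemma}\label{rolle}
Let $L$ be $D-\gamma$ or $(D-\gamma)^2+\delta^2$, where $\gamma\in\R$ and $0<\delta\le1/2$. If $Ly\not\equiv0$, then $Z(Ly)\ge Z(y)$. Consequently the same holds for the operators \eqref{ops}.
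\end{lemma}
\begin{proof}
We may assume that $y$ has a zero $a$, say of multiplicity $\mu$. By Rolle's theorem, the image of $y$ under a first-order operator $D-h_1$ on $[a,a+2\pi]$ has at least $Z(y)-\mu+1$ interior zeros, and vanishes to order $\mu-1$ at both ends. This settles $L=D-\gamma$.

If $\delta<1/2$, then \eqref{polya} with $\theta_0=a+\pi$ is valid on the whole interval. For $\mu\ge2$ we repeat the argument. For $\mu=1$ we obtain $Z(Ly)\ge Z(y)-1$, and both $Z(Ly)$ and $Z(y)$ are even. The case $\delta=1/2$ follows by a limit, since $Z$ is upper semicontinuous.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s4}

Put $t=\cos^2(\theta/2)$. For $F=1$ we have $A_1=4^Nt^N$, which has a zero of order $2N$ at $\pi$. By Lemma \ref{rolle} and a passage to the limit, $Z(A_F)=2N$ for all $F\in\cS$. This proves (1).

Thus the zeros of $p_F$ lie in $[-1,1]$, and $p_F(1)>0$ by Lemma \ref{pos}. Hence $\nu(F)$ is the number of positive zeros of $p_F$, and
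\begin{equation}\label{parity}
\operatorname{sgn}A_F(\pi/2)=\operatorname{sgn}p_F(0)=(-1)^{\nu(F)}\qquad\text{if }p_F(0)\ne0 .
\end{equation}

\subsection{Hermite--Biehler pairs.}
For $F,G\in\cS$ of the same parity, we write $F\prec G$ if $\Im(p_F/p_G)\le0$ in the upper half-plane. Equivalently,
\begin{equation}\label{pick}
\frac{p_F(c)}{p_G(c)}=b_0+\sum_{j\ge1}\frac{b_j}{c-c_j},\qquad b_0>0,\quad b_j\ge0,\quad c_j\in\R .
\end{equation}
This is the Hermite--Biehler inequality $|p_G-ip_F|\le|p_G+ip_F|$ in the upper half-plane. The function \eqref{pick} has one zero between any two consecutive poles, one to the left of all poles, and no others. Therefore
\begin{equation}\label{inter}
F\prec G\quad\Longrightarrow\quad\nu(F)\le\nu(G)\le\nu(F)+1 .
\end{equation}

\begin{proposition}\label{HB}
Let $K\in\cP$, and let $\rho$ be as in \eqref{factors}. Then
\begin{enumerate}
\item $K\prec(s^2-\lambda)K$ for $\lambda\le1/4$;
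\item $(s^2-\lambda)K\prec R_\rho(s^2)K$ for $-|\rho|^2\le\lambda\le\Re\rho^2$;
\item $KF'\prec sKF$ for every nonconstant $F\in\cS$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write the pair in (1) or (2) as $(q_1(s^2)K,\,q_2(s^2)K)$. Let $q$ be a nonzero real linear combination of $q_1$ and $q_2$. We claim that
\begin{equation}\label{claim}
Z\bigl(q(-D^2)t^N\bigr)\ge2N-2 .
\end{equation}
We have $-D^2t^l=l^2t^l-\beta_lt^{l-1}$, where $\beta_l=l(l-1/2)$. Hence \eqref{claim} is clear if $\deg q\le1$.

In the remaining case $q_2=R_\rho$. Put $M=N^2-\lambda$ and $M'=(N-1)^2-\lambda$. Then
\[
q_1(-D^2)t^N=t^{N-1}(Mt-\beta_N),\qquad q_2(-D^2)t^N=t^{N-2}W(t),
\]
where, by expanding $R_\rho$ at $\lambda$,
\[
W(t)=M^2t^2-\beta_N(M+M')t+\beta_N\beta_{N-1}+R_\rho'(\lambda)\,t(Mt-\beta_N)+R_\rho(\lambda)t^2 .
\]
We have $W(0)>0$. At $t_0=\beta_N/M\in(0,1)$,
\[
W(t_0)/t_0=R_\rho(\lambda)t_0-\tfrac12N(N-1)+(2N-\tfrac32)\lambda .
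\]
This is negative, because $\lambda\le1/4$ and
\begin{equation}\label{Rbound}
0<R_\rho(\lambda)\le R_\rho(-|\rho|^2)=4\delta^2|\rho|^2\le|\rho|^2=2\delta^2-\Re\rho^2\le\tfrac12-\lambda .
\end{equation}
Hence $t^{2-N}q(-D^2)t^N$ has a zero in $0<t<t_0$ when $\deg q=2$. This proves \eqref{claim}.

By \eqref{claim} and Lemma \ref{rolle}, the real polynomial $p_{q(s^2)K}$ has at most one zero outside $[-1,1]$. So all its zeros are real. It follows that $p_{q_1(s^2)K}/p_{q_2(s^2)K}$ takes no real value in the upper half-plane. It therefore has an expansion as in \eqref{pick} in which $b_1,b_2,\dots$ have a common sign. By \eqref{trace}, this sign is positive if $q_2/q_1$ increases on $[(N-1)^2,N^2]$. That is obvious in case (1). In case (2), the derivative of $R_\rho(x)/(x-\lambda)$ is $1-R_\rho(\lambda)/(x-\lambda)^2$, which is positive there by \eqref{Rbound}. This proves (1) and (2).

For $F\in\cP$, the quotient $F'/(sF)$ is a sum of terms
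\[
\frac1{s^2},\qquad\frac2{s^2-\lambda},\qquad\frac{4(s^2-\Re\rho^2)}{R_\rho(s^2)},
\]
one for each factor \eqref{factors} of $F$. By (1) and (2), $KF'$ is a sum of polynomials $H$ with $H\prec sKF$. The inequality defining $\prec$ is preserved under such sums and under limits, so (3) follows.
\end{proof}

\subsection{The chain for an even polynomial.}
Let $F\in\cP$ be even, with its factors \eqref{factors} listed in some order. We call $F$ {\bf generic} if $p_K(0)\ne0$ for all
\[
K=s^jG\quad\text{and}\quad K=s^j(s^2+|\rho|^2)G\qquad(j=0,1,2),
\]
where $G$ runs over the partial products of $F$, and $\rho$ over its quartic factors.

Each $p_K(0)$ is a polynomial in the parameters $\lambda,\gamma,\delta$ of the factors. It is not identically zero. Indeed, a multiple of $K$ tends to $s^j$ as all $-\lambda$ and $\gamma$ tend to infinity, and $D^jt^N\ne0$ at $\theta=\pi/2$ for $j\le2$. Hence every even element of $\cS$ is a limit of generic polynomials.

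We denote by $z(y)$ the number of zeros of $y$ in $(0,\pi/2)$.

\begin{proposition}\label{chain}
If $F$ is generic and $e\in\{0,1\}$, then $z(O_F^e)\ge\nu(s^eF)$.
\end{proposition}
\begin{proof}
Let $G$ be a partial product of $F$. We have
\[
2O_G^e(\theta)=A_G(\theta)+(-1)^eA_G(\pi-\theta).
\]
Hence the derivatives of $O^e_G$ at $\pi/2$ of orders $e,e+2,\dots$ agree with those of $A_G$, and the others vanish. Since $A_{sG}=-A_G'$ and $O_G^e(0)>0$, it follows from \eqref{parity} that
\begin{equation}\label{Zz}
Z(O_G^e)=4z(O_G^e)+2e,\qquad z(O_G^e)\equiv\nu(s^eG)\pmod2 .
\end{equation}

We prove the inequality for each partial product by induction. It holds for $G=1$, because $\nu(1)=\nu(s)=0$. Assume it for $G$, and let $H$ be the next partial product. Lemma \ref{rolle} gives $z(O_H^e)\ge\nu(s^eG)$. If $\nu(s^eH)\le\nu(s^eG)+1$, the congruence in \eqref{Zz} completes the step.

By Proposition \ref{HB} and \eqref{inter}, the only other possibility is that $H=R_\rho(s^2)G$ and $\nu$ increases by one at both links of
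\[
s^eG\prec s^e(s^2+|\rho|^2)G\prec s^eH .
\]
Then the values of the three functions $A_K$ at $\pi/2$ alternate in sign. Thus, for a suitable choice of sign, $y=\pm O_G^e$ and $y_4=\pm O_H^e$ satisfy
\begin{equation}\label{alt}
y^{(e)}>0,\qquad y^{(e+2)}>|\rho|^2y^{(e)},\qquad y_4^{(e)}>0\qquad\text{at }\theta=\pi/2 .
\end{equation}
We show that $z(y_4)\ge z(y)+2$. Take $\theta_0=\pi/2$ in \eqref{polya}, so that $h(\pi/2)=0$ and $0<h(0)\le\delta$. Put $y_0=y$ and
\begin{gather*}
y_1=(D-\gamma-h)y,\qquad y_2=(D-\gamma+h)y_1=y''-2\gamma y'+|\rho|^2y,\\
y_3=(D+\gamma-h)y_2 .
\end{gather*}
Then $y_4=(D+\gamma+h)y_3$.

{\bf The right endpoint.} If $e=0$, then at $\pi/2$ we have
\[
y_1=-\gamma y,\qquad y_2=y''+|\rho|^2y,\qquad y_3=\gamma(|\rho|^2y-y'').
\]
By \eqref{alt}, the signs of $y_0,\dots,y_4$ are $+,-,+,-,+$. If $e=1$, then at $\pi/2$ we have $y_0=y_4=0$ and
\[
y_1=y',\qquad y_2=-2\gamma y',\qquad y_3=y'''+(\delta^2-\gamma^2)y'.
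\]
By \eqref{alt}, the signs just to the left of $\pi/2$ are $-,+,-,+,-$. In both cases $V=4$ just to the left of $\pi/2$.

{\bf The left endpoint.} Since $V$ does not depend on the choice of sign, we now take $y=O_G^e$. At $\theta=0$ we have $y_0>0$, $y_1=-(\gamma+h)y<0$, $y_4>0$ and
\[
y_3=-(\gamma+h)y''+(\gamma-h)|\rho|^2y .
\]
If $\gamma\ge h(0)$, then $y_3(0)>0$ because $y''(0)<0$. If $\gamma<h(0)$, then $|\rho|^2\le1/2$, and $y_3(0)>0$ by Lemma \ref{pos}. Thus $V=2$ just to the right of $0$, whatever the sign of $y_2$.

Lemma \ref{BF} now gives $z(O_H^e)\ge z(O_G^e)+2\ge\nu(s^eH)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}(2).}
Choose $e\in\{0,1\}$ with $e\equiv N+1\pmod2$. The odd part of $U_F$ has $2N-2=4d+2e$ nonzero roots, of which $Z(O_F^e)$ lie on $T$. So we have to prove
\begin{equation}\label{goal}
Z(O_F^e)\ge4\nu(F^\flat)+2e .
\end{equation}
The function $Z$ is upper semicontinuous. The function $\nu$ is lower semicontinuous on $\cS$, since all zeros of $p_F$ are real. Hence we may assume that $F=G$ or $F=sG$ with $G$ generic.

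If $F=G$, then $F^\flat=s^eG$, and \eqref{goal} follows from Proposition \ref{chain} and \eqref{Zz}. If $F=sG$ and $e=1$, then $F^\flat=G^\flat$, and \eqref{goal} follows from the preceding case by Lemma \ref{rolle}.

Let $F=sG$ and $e=0$, so that $F^\flat=s^2G$. The function $O_F^0=-(O_G^0)'$ has simple zeros at the multiples of $\pi/2$. Its derivative is positive at $0$ and equals $p_{s^2G}(0)$ at $\pi/2$. Hence $z(O_F^0)\equiv\nu(s^2G)-1\pmod2$. Rolle's theorem and Propositions \ref{chain} and \ref{HB}(1) give
\[
z(O_F^0)\ge\nu(G)-1\ge\nu(s^2G)-2 .
\]
Therefore $Z(O_F^0)=4z(O_F^0)+4\ge4\nu(s^2G)$. \hfill$\Box$

\section{The signs of the integrals $I_m$}\label{s5}

Throughout this section $m\ge2$ is even. Let $m_0$ be the least even integer not smaller than $(w/4)\log(w/4)$, except that $m_0=8$ for $w=16$. Put
\[
\eta(y):=\sum_{n\ge2}|a_n|e^{-2\pi(n-1)y},
\]
so that $|e^{2\pi y}f(iy)-1|\le\eta(y)$. By \eqref{deligne},
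\begin{equation}\label{eta}
\eta(y)\le\sum_{n\ge2}2n^{N+1}e^{-\pi(n-1)N/2}<0.01\qquad(y\ge w/8,\ w\ge14).
\end{equation}
Here each term decreases to zero as $N$ grows, and the sum is $0.0085\ldots$ for $N=7$. For $w=10$ we use instead that
\begin{equation}\label{Delta}
e^{2\pi y}f(iy)=\prod_{n\ge1}(1-e^{-2\pi ny})^{24}\quad\text{is positive and increasing.}
\end{equation}

\subsection{Small $m$.}

\begin{proposition}\label{small}
If $2\le m<m_0$, then $I_m<0$.
\end{proposition}
\begin{proof}
{\bf Step 1.} We first show that
\begin{equation}\label{shift}
I_m=-\int_0^\infty f(it)\,t^w\,\Im\bigl((\log(t+i))^m\bigr)\,dt .
\end{equation}
In $\int_1^\infty f(iy)(\log y)^m(y+i)^w\,dy$, replace the path by the arc of $T$ from $1$ to $-i$, followed by the half-line $y=t-i$. This is allowed because $f$ decays at the cusps. On the arc, the functional equation shows that $y^{N+1}f(iy)\in i^{N+1}\R$. Also $y^{-N}(y+i)^{w}\in i^N\R$, $(\log y)^m\in\R$ and $dy/y\in i\R$ there. So the arc contributes a real number. Since $f(1+it)=f(it)$, we obtain \eqref{shift}.

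Write $\log(t+i)=X+iY=re^{i\alpha}$, where
\[
X=\tfrac12\log(1+t^2),\qquad Y=\arccot t,\qquad0<\alpha<\pi/2.
\]
If $w=10$, then $m=2$, and the integrand in \eqref{shift} is positive by \eqref{Delta}. From now on let $w\ge14$, and put $t_0=w/8\ge7/4$.

{\bf Step 2.} We collect some properties of $r$ and $\alpha$. The function $tY$ increases and is less than $1$. The derivative $r'$ has the sign of the increasing function $tX-Y$, which is negative at $t=1$. Moreover $r(0)=\pi/2$ and $r(1)<0.872<r(7/4)$. Hence
\[
r\le\pi/2\ \text{ on }[0,1],\qquad r\le r(t_0)\ \text{ on }[1,t_0],\qquad r\ge r(t_0)>0.872\ \text{ on }[t_0,\infty).
\]
Since $\alpha\le Y/X\le1/(tX)$,
\[
-\frac{t\alpha'}{\alpha}=\frac{t(X+tY)}{(1+t^2)r^2\alpha}\ge\frac{t^2X(X+1)}{(1+t^2)(X^2+t^{-2})}.
\]
The right-hand side is at least $1$ if $X/t^2+(1+t^{-2})/(t^2X)\le1$. The last expression decreases in $t$, and is less than $0.85$ at $t=7/4$. So $t\alpha$ decreases for $t\ge7/4$.

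Next, $m\alpha(t_0)\le\pi$. For $w\le22$ this follows from $\alpha(7/4)<\pi/4$, $\alpha(2)<\pi/6$ and $\alpha(5/2)<\pi/8$. For $w\ge24$ it follows from $m<2t_0\log2t_0$ and the inequality $2\log2t\le\pi X(t)$, valid for $t\ge3$. Therefore
\begin{equation}\label{malpha}
m\alpha(t)\le\pi t_0/t\qquad(t\ge t_0).
\end{equation}

{\bf Step 3.} Put
\[
S(t)=\frac{\sin m\alpha}{m\sin\alpha},\qquad H(t)=\frac{r(t)^{m-1}\,tY(t)}{r(t_0)^{m-1}\,t_0Y(t_0)} .
\]
Let $\E$ denote the mean with respect to the density $\omega(t)=(2\pi)^wt^{w-1}e^{-2\pi t}/\Gamma(w)$ on $(0,\infty)$. By \eqref{shift}, we have to show that
\[
J:=\E\bigl[e^{2\pi t}f(it)HS\bigr]>0.
\]

Since $m$ is even, $|S|\le\cos\alpha\le1$. If $S<0$, then $m\ge4$ and $\alpha>\pi/m$, so that $S\ge-1/(m\sin(\pi/m))>-0.36$. On $[1,t_0]$ we have $0<H\le1$. On $[t_0,\infty)$ we have $H\ge1$ and, by \eqref{malpha}, $S\ge1-m\alpha/\pi\ge1-t_0/t$. Together with \eqref{eta}, this gives
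\begin{equation}\label{Jlow}
J\ge\E[\psi]-\E[\eta]-J_0,\qquad J_0:=\frac{(2\pi)^w}{\Gamma(w)}\int_0^1|f(it)HS|\,t^{w-1}\,dt,
\end{equation}
where $\psi=-0.36$ on $(0,t_0)$ and $\psi=1-t_0/t$ on $[t_0,\infty)$.

On $(0,t_0)$ we have $1-t_0/t-\psi\le\max(0,\,t/t_0-0.64)$, and $\omega$ is increasing. Stirling's formula gives $t_0\omega(t_0)\le\sqrt{w/(2\pi)}\,e^{-0.0269w}<1.05$. Hence
\begin{equation}\label{e1}
\E[\psi]\ge1-\frac{\pi w}{4(w-1)}-\frac{0.36^2}{2}\cdot1.05>0.085 .
\end{equation}
By \eqref{deligne},
\begin{equation}\label{e2}
\E[\eta]=\sum_{n\ge2}|a_n|n^{-w}\le\zeta(13/2)^2-1<0.025 .
\end{equation}

On $(0,1)$ we have
\[
|HS|\le\frac{X(1)}{r(t_0)}\Bigl(\frac{\pi}{2r(t_0)}\Bigr)^{m-2}\le0.4\cdot1.81^{w-12}.
\]
Indeed, $m\le w-10$ if $w\le36$, and $r(t_0)>\pi/2$ if $w\ge38$. The functional equation, \eqref{deligne} and the Lipschitz summation formula give, for $N\ge7$,
\begin{align*}
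\int_0^1|f(it)|t^{w-1}dt&=\int_1^\infty|f(iy)|\,y\,dy\le0.37\sum_{n\ge1}n^Ne^{-2\pi n}\\
&=\frac{0.37\,N!}{(2\pi)^{N+1}}\sum_{l\in\mathbb Z}(1+il)^{-N-1}\le\frac{0.42\,N!}{(2\pi)^{N+1}} .
\end{align*}
Therefore
\begin{equation}\label{e3}
J_0\le0.17\cdot1.81^{2N-12}\,\frac{N!\,(2\pi)^{N-1}}{(2N-1)!}<0.028,
\end{equation}
since the middle expression decreases for $N\ge7$. From \eqref{Jlow}--\eqref{e3} we obtain $J>0.03$.
\end{proof}

\subsection{Large $m$.}
Put
\[
y_-=\cot\frac{2\pi}w,\qquad y_+=\cot\frac{3\pi}{2w},\qquad y_1=\cot\frac\pi w .
\]
We write $u,u_-,u_+,u_1$ for the logarithms of $y,y_-,y_+,y_1$. Note that $y_-\ge w/8$.

\begin{proposition}\label{large}
If $m\ge m_0$, then $I_{m+2}>u_1^2I_m$.
\end{proposition}
\begin{proof}
For $1<y<y_1$, put
\[
g(y)=e^{-2\pi y}u^m(u_1^2-u^2)(1+y^2)^N .
\]
Then $yg'/g=b(y)-2\pi y$, where
\[
b(y)=N(1+\tanh u)+\frac mu-\frac{2u}{u_1^2-u^2}.
\]
The function $b$ is decreasing, because $\cosh^2u\ge2u^2$ and $m\ge w/4$. Hence $g$ is unimodal. Put $\kappa=g'(y_-)/g(y_-)$ and $\ell=\log(g(y_+)/g(y_-))$.

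{\bf Step 1.} We show that
\begin{equation}\label{kl}
w\kappa\ge33,\qquad\ell\ge0 .
\end{equation}
Both quantities increase with $m$, so we may take $m=m_0$. With $\vartheta=\pi/w$,
\begin{align*}
\kappa&=N\sin4\vartheta-2\pi+\frac m{y_-u_-}-\frac{2u_-}{y_-(u_1^2-u_-^2)},\\
\ell&=w\log\frac{\sin2\vartheta}{\sin(3\vartheta/2)}-2\pi(y_+-y_-)+m\log\frac{u_+}{u_-}+\log\frac{u_1^2-u_+^2}{u_1^2-u_-^2}.
\end{align*}
For $w\le22$, these formulas give the following lower bounds.
\[
\begin{array}{c|cccccc}
w&10&14&16&18&20&22\\\hline
m_0&4&6&8&8&10&10\\
w\kappa&71&38&43&36&42&38\\
\ell&1.5&0.6&0.8&0.5&0.7&0.4
\end{array}
\]
Let $w\ge24$. We use $\sin x\ge x-x^3/6$, $y_-\le w/(2\pi)$, $u_1-u_-\ge\log2$, and $x/\log x\ge e$ for $x>1$. They give
\begin{align*}
w\kappa&\ge-\frac{166}w+\frac{\pi w}2\cdot\frac{\log(w/4)}{\log(w/(2\pi))}-\frac{w\tan2\vartheta}{\log2}\\
&\ge-\frac{166}w+\frac{\pi w}2+12.1-9.3>33 .
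\end{align*}
On $(0,\pi/4]$ we have $\cot x\ge1/x-0.35x$ and $\sin^{-2}x\le x^{-2}+0.38$. Integrating these over $[3\vartheta/2,2\vartheta]$, we find that the first two terms of $\ell$ add up to at least $-0.0457w-6.8/w$. The third term is at least
\[
\frac{2m(u_+-u_-)}{u_++u_-}\ge\frac w4\log\frac43\cdot\frac{\log(w/4)}{\log(w/(\sqrt3\pi))}\ge0.0719w+0.32 .
\]
Since $y_1/y_+\ge1.5$ and $y_1/y_-\le2.04$, the fourth term is at least $\log(\log1.5/\log2.04)>-0.57$. Thus $\ell\ge0.0262w-6.8/w-0.25>0$, and \eqref{kl} is proved.

{\bf Step 2.} By \eqref{kl} and the monotonicity of $b$, we have $g\ge g(y_-)$ on $[y_-,y_+]$ and $g'/g\ge\kappa$ on $(1,y_-]$. In particular,
\begin{equation}\label{f1}
\int_1^{y_-}g\,dy\le\frac w{33}\,g(y_-).
\end{equation}
Let $w\ge14$ and $x=2\pi y_-$. Then $w-1\le x\le w$ and $b(y_-)=x+\kappa y_->w$. So $g(y)e^{2\pi y}y^{-w}$ increases on $(1,y_-]$. Termwise integration, \eqref{deligne} and Stirling's formula give
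\begin{equation}\label{f2}
\begin{aligned}
\frac1{g(y_-)}\int_1^{y_-}g\eta\,dy&\le\frac{e^xw!}{2\pi x^w}\sum_{n\ge2}\frac{|a_n|}{n^{w+1}}\\
&\le0.43\sqrt w\,\Bigl(\zeta\Bigl(\frac{w+1}2\Bigr)^2-1\Bigr)<0.002\,w .
\end{aligned}
\end{equation}

{\bf Step 3.} Put $\varphi=w\arccot y$. Then
\[
I_{m+2}-u_1^2I_m=\int_1^\infty f(iy)\,u^m(u^2-u_1^2)(1+y^2)^N\sin\varphi\,dy .
\]
The points $y_1,y_+,y_-$ correspond to $\varphi=\pi,3\pi/2,2\pi$. So the integrand is nonnegative for $y\ge y_-$. Since $|dy/d\varphi|\ge w/\varphi^2$, Jensen's inequality gives
\[
\int_{y_-}^{y_+}|\sin\varphi|\,dy\ge w\int_0^{\pi/2}\frac{\sin v\,dv}{(2\pi-v)^2}\ge\frac w{(2\pi-1)^2}>\frac w{28}.
\]
For $w\ge14$, we conclude from \eqref{eta}, \eqref{f1} and \eqref{f2} that
\[
I_{m+2}-u_1^2I_m\ge w\,g(y_-)\Bigl(\frac{0.99}{28}-\frac1{33}-0.002\Bigr)>0 .
\]
For $w=10$, we compare $e^{2\pi y}f(iy)$ with its value at $y_-$ by \eqref{Delta}. Then $1/28>1/33$ suffices.
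\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}\label{s6}

\subsection{Proof of Theorem \ref{thm1}.}
First let $m\ge2$ be even, and put $F=\xi^{(m)}$. By the functional equation,
\begin{equation}\label{Fj}
F(j)=\int_1^\infty f(iy)(\log y)^m\bigl(y^{N+j}+(-1)^{N+1}y^{N-j}\bigr)\,dy .
\end{equation}
Inserting this in \eqref{defU} and using $(1+iy)^w=(-1)^N(y-i)^w$, we obtain
\begin{equation}\label{Ui}
U_F(i)=2i(-1)^{N-1}I_m,\qquad p_F(0)=2(-1)^dI_m .
\end{equation}
Hence, by \eqref{parity},
\begin{equation}\label{sgn}
(-1)^{\nu_m-d}=\operatorname{sgn}I_m\qquad\text{if }I_m\ne0 .
\end{equation}
Proposition \ref{HB} gives $F''\prec sF'\prec s^2F$ and $F\prec s^2F$. So \eqref{inter} yields
\begin{equation}\label{desc}
\nu_m\ge\nu_{m+2}-1 .
\end{equation}

As $m\to\infty$, the mass of the integrals \eqref{defI} and \eqref{Fj} escapes to $y=\infty$, where $f(iy)>0$. Thus $I_m>0$ for large $m$, and $F(j)/F(N)\to0$ for $|j|<N$. So $A_F/(2F(N))$ tends to $\cos N\theta$ if $N$ is odd, and to $\sin N\theta$ if $N$ is even. In both cases the limit has $d$ zeros in $(0,\pi/2)$. Since $A_F$ has only real zeros, $\nu_m\ge d$ for large $m$.

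Define $m_f$ to be the least even $m\ge2$ with $I_m\ge0$. Proposition \ref{small} gives $m_f\ge m_0\ge4$. Proposition \ref{large} then gives $I_m>0$ for all even $m>m_f$. We now descend on $m$ by \eqref{desc}. For $m>m_f$, the value $\nu_m=d-1$ is excluded by \eqref{sgn}, so $\nu_m\ge d$. Hence $\nu_{m_f}\ge d-1$. For $m<m_f$, the value $\nu_m=d-2$ is excluded by \eqref{sgn}, so $\nu_m\ge d-1$.

If $m$ is odd and $F=\xi^{(m)}$, then $F'\prec sF=F^\flat$, and so $\nu(F^\flat)\ge\nu_{m+1}$. Altogether, for $F=\xi^{(m)}$,
\begin{equation}\label{final}
\nu(F^\flat)\ge d-1\quad(m\ge1),\qquad\nu(F^\flat)\ge d\quad(m>m_f).
\end{equation}

Since $F(N-1)\ne0$, the root $z=0$ of $Q_m^-$ is simple. Moreover, $Q_m^-(z)/z$ is a real polynomial in $z^2$ which is self-reciprocal up to sign. By Theorem \ref{thm3}, \eqref{QU} and \eqref{final}, it has at most two roots $z^2$ off $T$. Nonreal roots off $T$ occur in groups of four. So these two roots, if present, are real and reciprocal to each other.

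They are not negative. Otherwise, by \eqref{QU}, the sum
\[
\sum_{j\equiv N+1\ ({\rm mod}\ 2)}\binom{2N}{N+j}F(j)x^j
\]
would vanish for some $x>1$. For odd $F$, this sum is a positive combination of the numbers $x^j-x^{-j}$ with $j>0$. For even $F$, it exceeds its value at $x=1$, which is positive by Lemma \ref{pos}. Hence the two roots are $a^2$ and $a^{-2}$ for some $a>1$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm2}.}
Assertion (2) follows from \eqref{final} and Theorem \ref{thm3}.

For (1), the coefficient of $z$ in $Q_m^-$ is $(-1)^{N-1}wF(N-1)$. By \eqref{Ui},
\[
Q_m^-(1)=\Im U_F(i)=2(-1)^{N-1}I_m .
\]
Since $I_m<0$, these two numbers have opposite signs. So $Q_m^-$ has a root in $(0,1)$.

For (3), fix $c\in(1/2,2)$, and let $w\to\infty$ with $m$ even and $m\sim cw\log w$. The function $g_0(y)=e^{-2\pi y}(\log y)^m(1+y^2)^N$ is log-concave on $(1,\infty)$. For fixed $v>0$, its logarithmic derivative at $y=vw$ tends to $(1+c)/v-2\pi$. Hence its mass concentrates at $y\sim(1+c)w/(2\pi)$, where $w\arccot y\to2\pi/(1+c)$. Also $\int_1^\infty g_0\,dy\ge g_0(y_-)$ for large $w$.

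Since $g_0/g$ is increasing, \eqref{f2} holds with $g_0$ in place of $g$. The intermediate bounds in \eqref{eta} and \eqref{f2} tend to zero, so $\int_1^\infty g_0\eta\,dy=o(\int_1^\infty g_0\,dy)$. Consequently
\[
I_m\Big/\int_1^\infty g_0\,dy\longrightarrow\sin\frac{2\pi}{1+c}
\]
uniformly in $f$. The limit is negative for $c<1$ and positive for $c>1$. Since $I_m$ changes sign only at $m_f$, we obtain $m_f\sim w\log w\sim k\log k$. \hfill$\Box$

\subsection{Concluding remarks.}
Theorem \ref{thm1}, Theorem \ref{thm3}(1) and the theorem of \cite{CFI} together establish (C1) and (C2) for all cuspidal Hecke eigenforms of level one and all $m\ge0$.

Theorem \ref{thm3} uses only the strip containing the zeros. It therefore applies equally to the completed $L$-functions of newforms of weight $k\ge12$, any level and trivial character, and to their derivatives. The level enters through the signs studied in Section \ref{s5}. Eisenstein series are not covered by this paper, since their completed $L$-functions have poles and do not belong to $\cS$.

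\end{document}
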